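# Weight, compactness and the pinning down number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer three problems of Juhász, Soukup and Szentmiklóssy on the pinning down number pd(X). The inequality $w(X)\le 2^{\mathrm{pd}(X)}$ can fail for regular spaces: consistently, a topological group has countable pinning down number and weight $2^{\mathfrak c}$. The equality $\mathrm{pd}(X)=d(X)$ holds for monotonically normal spaces, but can fail for σ-compact groups and for countably compact groups. For regular σ-compact and Lindelöf spaces, its validity is not determined by cardinal arithmetic, assuming the consistency of large cardinals. Finally, we determine in ZFC the cardinalities of neat Hausdorff spaces with $\mathrm{pd}<d$, and realize all of them by zero-dimensional groups.

## 1. Introduction

A set *pins* a family of sets if it meets every member. The *pinning down number* $\mathrm{pd}(X)$ is the least $\kappa$ such that every neighbourhood assignment $(U_x)_{x\in X}$ is pinned by at most $\kappa$ points. All cardinal functions are taken to be infinite, and regular spaces and groups are Hausdorff. Clearly $c(X)\le \mathrm{pd}(X)\le d(X)$. A space is a *pd-example* if $\mathrm{pd}(X)<d(X)$. It is *neat* if all its nonempty open sets have size $|X|$.

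### Previous results

Banakh and Ravsky [1] proved that pd-examples have size at least $\aleph_\omega$, and gave consistent Hausdorff examples. Let $\mathbf S$ be the class of singular cardinals that are not strong limit. Juhász, Soukup and Szentmiklóssy [5] proved that Hausdorff pd-examples exist iff zero-dimensional ones exist iff $\mathbf S\neq\emptyset$. They also proved that $\mathrm{pd}=d$ for locally compact Hausdorff spaces, and that pd can replace $d$ in Pospíšil's inequality $|X|\le 2^{2^{d(X)}}$.

Together with van Mill [7], they obtained group examples from $\mathbf S\ne\emptyset$, and locally convex examples from a member of $\mathbf S$ that is at least $\mathfrak c$. Under Shelah's Strong Hypothesis (SSH), they showed that the latter assumption is necessary for a connected Tychonoff example.

The following problems from [5] have, to my knowledge, remained open.

* **Problem 4.3**, described there as "wide open". Does $w(X)\le 2^{\mathrm{pd}(X)}$ hold for every regular $X$?
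* **Problem 2.7.** Does $\mathrm{pd}(X)=d(X)$ hold if $X$ is (i) regular σ-compact, (ii) regular Lindelöf, (iii) regular countably compact, or (iv) monotonically normal?
* **Problem 3.7.** Is the existence of a neat (Hausdorff) pd-example of regular cardinality equivalent to the existence of a zero-dimensional one?

### New results

In this paper a *Cantor subgroup* is a dense subgroup of some cube $\{0,1\}^\Theta$. Such a group is abelian, precompact and zero-dimensional.

**Theorem A.**

1. If $\aleph_\omega<\mathfrak c$ and $2^{\omega_n}=\mathfrak c^{+n}$ for all $n<\omega$, then there is a Cantor subgroup $G$ with $\mathrm{pd}(G)=\omega$ and $w(G)=2^{\aleph_\omega}>\mathfrak c$.
2. Assume GCH and let $\theta>\aleph_{\omega+1}$ be regular. In a cofinality-preserving extension, $\mathfrak c=\aleph_{\omega+1}$ and there is a Cantor subgroup $G$ with $\mathrm{pd}(G)=\omega$ and $w(G)=2^{\mathfrak c}=\theta$.

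The inequality of Problem 4.3 holds under GCH, so it is independent of ZFC. By [5], regular spaces satisfy $w(X)\le 2^{d(X)}\le 2^{2^{\mathrm{pd}(X)}}$. Part (2) attains this bound.

For the next theorem, consider the continuum function

$$2^{\omega}=\omega_1,\qquad 2^{\omega_1}=\aleph_{\omega+1},\qquad 2^\lambda=\lambda^+\ \text{ for all }\lambda\ge\aleph_\omega. \tag{$*$}$$

**Theorem B.**

1. Suppose that $\mathfrak c<\aleph_\omega$, that $\aleph_\omega$ is not strong limit, and that $\square(\omega_n)$ holds for infinitely many $n$. Then there are a σ-compact Cantor subgroup and a σ-compact locally convex space that are pd-examples of size and density $\aleph_\omega$.
2. After adding $\aleph_{\omega+1}$ Cohen reals to $L$, there is a Lindelöf Cantor subgroup $G$ with $\mathrm{pd}(G)=\omega$ and $d(G)=\aleph_\omega$.
3. If infinitely many supercompact cardinals are consistent, then it is consistent that $(*)$ holds and $\mathrm{pd}(X)=d(X)$ for every regular Lindelöf $X$.

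Adding $\aleph_{\omega+1}$ Cohen subsets of $\omega_1$ to $L$ gives $(*)$ and preserves each $\square_{\omega_n}$, which implies $\square(\omega_{n+1})$. So the same continuum function is compatible both with σ-compact group examples and with the absence of regular Lindelöf examples. This contrasts with the characterizations by $\mathbf S\ne\emptyset$ in [5] and [7].

Large cardinals are needed for (3). By (1), its conclusion makes both $\square(\omega_n)$ and $\square_{\omega_n}$ fail for all large $n$. Schimmerling [12] proved that the failure of both $\square(\lambda)$ and $\square_\lambda$, for a regular $\lambda\ge\max(\omega_2,\mathfrak c)$, implies projective determinacy.

Write $\mathrm{cf}[\rho]^\kappa$ for the cofinality of $([\rho]^\kappa,\subseteq)$, and put

$$\mathbf R=\{\rho:\ \text{for some infinite }\kappa<\rho,\ \ \rho\le 2^\kappa\text{ and }\mathrm{cf}[\rho]^\kappa>\rho\}.$$

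We have $\mathbf S\subseteq\mathbf R$, since $\mathrm{cf}[\rho]^\kappa>\rho$ whenever $\mathrm{cf}\,\rho\le\kappa<\rho$.

**Theorem C.** The following are equivalent for a cardinal $\rho$:

* (a) $\rho\in\mathbf R$;
* (b) there is a neat Hausdorff pd-example of size $\rho$;
* (c) there is a neat Cantor subgroup of size $\rho$ that is a pd-example.

If $\rho\in\mathbf R$ and $\rho^\omega=\rho$, the group can be taken countably compact. Moreover, a connected Tychonoff pd-example exists iff a locally convex one exists iff $\mathbf R$ has a member $\rho\geq\mathfrak c$.

This answers Problem 3.7 positively for Hausdorff spaces. It gives a countably compact group example whenever $\mathfrak c$ is singular. It also replaces the characterization under SSH in [7] by one in ZFC.

**Theorem D.** We have $\mathrm{pd}(X)=d(X)$ in each of the following cases:

1. $X$ is monotonically normal;
2. $X$ is regular and σ-compact, and either $\mathrm{pd}(X)=\omega$ or $X$ is countably tight.

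Theorems B, C and D answer all four parts of Problem 2.7.

## 2. Preliminaries and the basic construction

Say that $X$ has $P(\rho,\kappa)$ if every family of at most $\rho$ nonempty open sets is pinned by at most $\kappa$ points. These are the *pinning down pairs* of [6]. A neat space of infinite size $\rho$ has $\mathrm{pd}\le\kappa$ iff it has $P(\rho,\kappa)$, since any $\rho$ nonempty open sets have distinct representatives.

We use these facts from [5].

* **(F1)** Every pd-example $X$ has a neat open subspace $Y$ that is a pd-example, and $\mathrm{pd}(Y)\le\mathrm{pd}(X)$ (2.1, 2.2).
* **(F2)** A neat pd-example of size $\rho$ with $\mathrm{pd}=\kappa$ satisfies $\mathrm{cf}[\rho]^\kappa>\rho$ (2.3).
* **(F3)** A Hausdorff space satisfies $|X|\le 2^{2^{\mathrm{pd}(X)}}$ (4.1).
* **(F4)** A neat regular pd-example satisfies $|X|<2^{\mathrm{pd}(X)}$ (4.9).

**Lemma 2.1.** If $X$ is a regular pd-example, there are a closed set $F\subseteq X$ and an infinite $\kappa\le \mathrm{pd}(X)$ such that $F$ has $P(\kappa^+,\kappa)$, $|F|\in\mathbf R$, and $\kappa<d(F)\le|F|<2^\kappa$.

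*Proof.* Take $Y$ from (F1) and put $\kappa=\mathrm{pd}(Y)$. Take a maximal disjoint family of nonempty open sets whose closures in $X$ lie in $Y$. It has size at most $\kappa$ and its union is dense in $Y$. Hence some member $O$ has $d(O)>\kappa$.

Let $F=\overline O$. Then $d(F)>\kappa$ and $|F|=|Y|$. Since $Y$ has $P(\kappa^+,\kappa)$, so do $O$ and $F$. The remaining claims follow from (F2) and (F4). ∎

Our examples are linear spans. Let $(S_\alpha)_{\alpha\in\Theta}$ be subsets of a set $Y$, with $\Theta$ infinite. Say that $A\subseteq Y$ *separates* $I\subseteq\Theta$ if, for every finite $s\subseteq I$ and every $\alpha\in s$, there is $y\in A$ with
$$\{\beta\in s:y\in S_\beta\}=\{\alpha\}.$$
Let $\mathbb F$ be the two-element field $\mathbb F_2$ or $\mathbb R$. Define $e:Y\to\mathbb F^\Theta$ by $e(y)(\alpha)=1$ if $y\in S_\alpha$, and $e(y)(\alpha)=0$ otherwise. Let $G$ be the $\mathbb F$-linear span of $e[Y]$, with the product topology.

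**Lemma 2.2.** Let $\kappa,\rho$ be infinite, with $|Y|,|\mathbb F|\le\rho$. Suppose every $I\in[\Theta]^{\le\rho}$ is separated by a set of size at most $\kappa$. Then:

1. $G$ is dense in $\mathbb F^\Theta$, is neat, and has $P(\rho,\kappa)$. Also $|G|\le\rho$, $\mathrm{pd}(G)\le\kappa$ and $w(G)=|\Theta|$.
2. The family $(S_\alpha)_{\alpha\in\Theta}$ is pinned by at most $d(G)$ points.
3. If $Y$ is a space and all $S_\alpha$ are clopen, then $G$ is a countable union of continuous images of finite powers of $\mathbb F\times Y$.

*Proof.* (1) Take at most $\rho$ nonempty basic open sets of $\mathbb F^\Theta$. Let $I$ be the union of their finite supports, and let $A$ separate $I$, with $|A|\le\kappa$. For finite $s\subseteq I$, the projection of $e[A]$ to $\mathbb F^s$ contains all unit vectors. So the span of $e[A]$ over the prime field meets all the given open sets, and it has size at most $\kappa$.

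Thus $G$ is dense and has $P(\rho,\kappa)$. Since $|G|\le\rho$, we get $\mathrm{pd}(G)\le\kappa$. Every nonempty basic open subset of $G$ is infinite, and countably many of its translates cover $G$. So $G$ is neat. Passing to a dense subspace of a regular space preserves the character of points, so $w(G)=|\Theta|$.

(2) Some dense subset of $G$ lies in the span of $e[A]$ for a set $A$ with $|A|\le d(G)$. If $A\cap S_\alpha=\emptyset$, this span vanishes at the coordinate $\alpha$, contradicting density.

(3) The map $e$ is continuous, and hence so is each map $(t_i,y_i)_{i<m}\mapsto\sum_{i<m} t_ie(y_i)$. ∎

The next lemma abstracts the use of an independent family in [5, Theorem 3.3]. Call a family $(T_\alpha)_{\alpha\in\Theta}$ of subsets of a set $Z$ a family of *$\kappa$-tags* if a single set $D\in[Z]^{\le\kappa}$ separates all of $\Theta$. An independent family gives $2^\kappa$ many $\kappa$-tags on $Z=\kappa$.

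**Lemma 2.3.** Let $(U_\alpha)_{\alpha\in\Theta}$ be subsets of $Y$ such that every subfamily of size at most $\rho$ is pinned by at most $\kappa$ points. Let $(T_\alpha)_{\alpha\in\Theta}$ be $\kappa$-tags on $Z$, and suppose $|Y|,|Z|,|\mathbb F|\le\rho$. Then Lemma 2.2 applies to the sets $S_\alpha=U_\alpha\times T_\alpha\subseteq Y\times Z$. For the resulting $G$, the family $(U_\alpha)_{\alpha\in\Theta}$ is pinned by at most $d(G)$ points.

*Proof.* If $A$ pins $(U_\alpha)_{\alpha\in I}$, then $A\times D$ separates $I$. For the last claim, project the set given by Lemma 2.2(2) to $Y$. ∎

## 3. Large weight

Two functions on $\omega_n$ are *eventually different* if they agree only on a bounded set.

**Proposition 3.1.** For $1\le n<\omega$, let $E_n$ be an infinite family of pairwise eventually different functions $\omega_n\to\mathfrak c$, with $|E_n|\le|E_{n+1}|$. Then there is a Cantor subgroup $G$ with $|G|\le\aleph_\omega$, $\mathrm{pd}(G)=\omega$ and $w(G)=\prod_n|E_n|$.

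*Proof.* Let $\Theta=\prod_{n\ge1}E_n$. For each $n$ fix an injection $E_1\times\dots\times E_n\to E_n$. For $\alpha\in\Theta$, let $h^n_\alpha\in E_n$ be the image of $(\alpha(1),\dots,\alpha(n))$. If $\alpha\ne\beta$, then $h^n_\alpha\ne h^n_\beta$ for all large $n$.

Fix an independent family $(T_\eta)_{\eta<\mathfrak c}$ on $\omega$. Put
$$Y=\{(n,\xi,m):1\le n<\omega,\ \xi<\omega_n,\ m<\omega\},\qquad S_\alpha=\{(n,\xi,m)\in Y:m\in T_{h^n_\alpha(\xi)}\}.$$

Let $I\subseteq\Theta$ have size at most $\aleph_\omega$. Write it as an increasing union of sets $I_n$ with $|I_n|<\omega_n$. Since $\omega_n$ is regular, there is $\xi_n<\omega_n$ at which distinct members of $\{h^n_\alpha:\alpha\in I_n\}$ take distinct values.

The countable set $\{(n,\xi_n,m):n\ge1,\ m<\omega\}$ separates $I$. Indeed, given a finite $s\subseteq I$, choose $n$ such that $s\subseteq I_n$ and the functions $h^n_\alpha$, $\alpha\in s$, are distinct. Then the sets $T_{h^n_\alpha(\xi_n)}$, $\alpha\in s$, are distinct members of the independent family. So each contains a point that lies in none of the others.

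Now apply Lemma 2.2 with $\mathbb F=\mathbb F_2$, $\rho=\aleph_\omega$ and $\kappa=\omega$. ∎

**Proof of Theorem A.** (1) Fix $n\ge1$. The functions $\xi\mapsto x{\restriction}\xi$, for $x\in\{0,1\}^{\omega_n}$, are pairwise eventually different. There are $\mathfrak c^{+n}$ of them, and their values lie in a set of size $2^{<\omega_n}=\mathfrak c^{+(n-1)}$.

Suppose we have $\mathfrak c^{+n}$ eventually different functions $\omega_n\to\sigma^+$, where $\mathfrak c\le\sigma$ and $\sigma^+<\mathfrak c^{+n}$. Each of them is bounded, so $\mathfrak c^{+n}$ of them have a common bound. Composing with an injection, we may take these to have values in $\sigma$.

After $n-1$ such steps we have a family $E_n$ of size $2^{\omega_n}$ with values in $\mathfrak c$. Since $\prod_n2^{\omega_n}=2^{\aleph_\omega}$, Proposition 3.1 gives the result.

(2) Use Easton's product forcing [4, Theorem 15.18] to make $2^\omega=\aleph_{\omega+1}$ and $2^\lambda=\theta$ for all regular $\lambda\in[\omega_1,\aleph_{\omega+1}]$. For $n\ge1$, the factor at $\omega_n$ adds $\theta$ distinct functions $x:\omega_n\to2$. All their proper initial segments belong to the ground model, where $2^{<\omega_n}=\omega_n$.

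So the maps $\xi\mapsto x{\restriction}\xi$ yield $\theta$ eventually different functions $\omega_n\to\omega_n$. Proposition 3.1 gives a group of weight $\theta^\omega=\theta=2^{\mathfrak c}$. ∎

## 4. σ-compact and Lindelöf examples

We shall apply Lemma 2.3 with both $Y$ and $Z$ σ-compact. The difficulty is to keep their compact pieces of size at most $\aleph_\omega$. Power sets carry the Cantor cube topology.

Write $\mathrm{acc}(C)=\{\gamma\in C:\gamma=\sup(C\cap\gamma)>0\}$. We use square only through the following theorem of Lambie-Hanson and Lücke [8, Theorem 3.4].

> If $\lambda>\omega$ is regular and $\square(\lambda)$ holds, then there are integers $i(\alpha)$ and clubs $C_{\alpha,i}\subseteq\alpha$, for $\alpha\in\mathrm{acc}(\lambda)$ and $i(\alpha)\le i<\omega$, such that:
>
> (S1) if $\alpha\in\mathrm{acc}(C_{\beta,i})$, then $i(\alpha)\le i$ and $C_{\alpha,i}=C_{\beta,i}\cap\alpha$;
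>
> (S2) if $\alpha<\beta$ are in $\mathrm{acc}(\lambda)$, then $\alpha\in\mathrm{acc}(C_{\beta,i})$ for some $i\ge i(\beta)$;
>
> (S3) there are no club $D\subseteq\lambda$ and $i<\omega$ such that $i(\alpha)\le i$ and $D\cap\alpha=C_{\alpha,i}$ for all $\alpha\in\mathrm{acc}(D)$.

**Lemma 4.1.** If $\square(\lambda)$ holds, there are compact sets $K_i\subseteq\mathcal P(\lambda)$, $i<\omega$, such that:

1. every member of $K_i$ is bounded in $\lambda$;
2. every bounded subset of $\mathrm{acc}(\lambda)$ is covered by countably many members of $\bigcup_iK_i$;
3. $|K_i|\le\lambda^\omega$.

*Proof.* Let $K_i$ consist of all $A\subseteq\mathrm{acc}(\lambda)$ such that every $\alpha\in A$ satisfies $i(\alpha)\le i$ and $A\cap\alpha=\mathrm{acc}(C_{\alpha,i})$. A failure of this condition is witnessed by at most two coordinates. So $K_i$ is closed, hence compact.

(1) Suppose $A\in K_i$ is unbounded. By (S1), the set $D=\bigcup_{\alpha\in A}C_{\alpha,i}$ satisfies $D\cap\alpha=C_{\alpha,i}$ for $\alpha\in A$. In particular $D$ is a club. By (S1) again, the same equality holds at every $\alpha\in\mathrm{acc}(D)$. This contradicts (S3).

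(2) By (S1), each $\mathrm{acc}(C_{\beta,i})$ belongs to $K_i$. By (S2), for fixed $\beta$ these sets cover $\mathrm{acc}(\lambda)\cap\beta$.

(3) A set $A\in K_i$ is determined by any cofinal subset $B$ of it, because $A=B\cup\bigcup_{\alpha\in B}\mathrm{acc}(C_{\alpha,i})$. So at most $\lambda^\omega$ members of $K_i$ have a finite or countable cofinal subset.

Every other member is a club in an ordinal $\delta<\lambda$ of uncountable cofinality. Two clubs in such a $\delta$ have cofinal intersection. So there is at most one such member for each $\delta$. ∎

**Lemma 4.2.** Suppose $\mathfrak c<\aleph_\omega$ and $\square(\omega_n)$ holds for all $n$ in an infinite set $N\subseteq\omega\setminus2$. Then there are a σ-compact space $Y$ of size at most $\aleph_\omega$ and clopen sets $(U_f)_{f\in\Theta}$, with $|\Theta|\le\aleph_\omega^{\,\omega}$, such that:

1. every subfamily of size at most $\aleph_\omega$ is pinned by a countable set;
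2. the whole family is not pinned by fewer than $\aleph_\omega$ points.

*Proof.* Let $K_{n,i}$ be given by Lemma 4.1 for $\lambda=\omega_n$. Its size is at most $\omega_n^{\,\omega}=\omega_n\cdot\mathfrak c<\aleph_\omega$. Let $Y$ be the topological sum of the $K_{n,i}$ for $n\in N$ and $i<\omega$. We write its points as $(n,i,A)$.

Let $\Theta$ consist of all functions $f$ defined on a cofinite subset of $N$, with $f(n)\in\mathrm{acc}(\omega_n)$. The set
$$U_f=\{(n,i,A)\in Y:\ n\in\mathrm{dom}f,\ f(n)\in A\}$$
is clopen.

(1) Write $I\in[\Theta]^{\le\aleph_\omega}$ as an increasing union of sets $I_n$, $n\in N$, with $|I_n|<\omega_n$. The set $\{f(n):f\in I_n,\ n\in\mathrm{dom}f\}$ is bounded in $\omega_n$, so it is covered by countably many members of $\bigcup_iK_{n,i}$. Taken over all $n$, the corresponding points of $Y$ pin $(U_f)_{f\in I}$.

(2) Let $B\subseteq Y$ with $|B|<\omega_m$. For $n\in N\setminus m$, choose $f(n)\in\mathrm{acc}(\omega_n)$ above $\sup A$ for all $(n,i,A)\in B$. Then $U_f\cap B=\emptyset$. ∎

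**Lemma 4.3.** If $\mathfrak c<\aleph_\omega$ and $\aleph_\omega$ is not strong limit, then for some infinite $\kappa<\aleph_\omega$ there is a σ-compact space $Z$ of size at most $\aleph_\omega$ with a family of $\aleph_\omega^{\,\omega}$ clopen $\kappa$-tags.

*Proof.* Let $\nu$ be least with $2^\nu\ge\aleph_\omega$. It is a successor cardinal, so $\kappa=2^{<\nu}<\aleph_\omega$. Fix $B\subseteq\{0,1\}^\nu$ of size $\aleph_\omega$. For distinct $a,b\in B$, let $\delta(a,b)$ be the first coordinate at which they differ. For $t\in\{0,1\}^{<\nu}$ put $B_t=\{b\in B:t\subseteq b\}$.

Let $Z_0$ consist of all $A\subseteq B$ such that $B_{a\restriction\delta(a,b)}\subseteq A$ for all distinct $a,b\in A$. A failure of this condition is witnessed by three coordinates, so $Z_0$ is compact. Every $B_t$ belongs to $Z_0$.

Conversely, suppose $A\in Z_0$ has at least two elements. Choose $a,b\in A$ with $\delta(a,b)$ minimal. Then $A=B_{a\restriction\delta(a,b)}$. Thus $Z_0$ consists of the empty set, the singletons and the sets $B_t$, and so $|Z_0|=\aleph_\omega$.

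Put $Z=\omega\times Z_0$ and fix an injection $\pi:B^{<\omega}\to B$. For $x\in B^\omega$ define the clopen set
$$T_x=\{(m,A)\in Z:\pi(x{\restriction}m)\in A\}.$$
Given distinct $x_0,\dots,x_r$, choose $m$ such that the points $b_l=\pi(x_l{\restriction}m)$ are distinct. Choose $t$ such that $B_t$ contains $b_0$ and no other $b_l$. Then $(m,B_t)$ lies in $T_{x_0}$ and in no other $T_{x_l}$. So the at most $\kappa$ points of the form $(m,B_t)$ separate $B^\omega$. ∎

**Proof of Theorem B(1).** Apply Lemma 2.3 with $\rho=\aleph_\omega$ to the families from Lemmas 4.2 and 4.3. Both choices of $\mathbb F$ are allowed, since $\mathfrak c<\aleph_\omega$. We obtain
$$\mathrm{pd}(G)\le\kappa<\aleph_\omega\le d(G)\le|G|\le\aleph_\omega.$$
By Lemma 2.2(3), $G$ is σ-compact. For $\mathbb F=\mathbb F_2$ it is a Cantor subgroup, and for $\mathbb F=\mathbb R$ it is locally convex. ∎

**Proof of Theorem B(2).** We use the known fact that Cohen forcing preserves the Lindelöf property of ground model spaces. Here is a proof.

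Suppose $p$ forces that $\dot{\mathcal U}$ is a cover by ground model open sets. For each $q\le p$, the Lindelöf property gives countably many pairs $(r,U)$, with $r\le q$ and $r\Vdash U\in\dot{\mathcal U}$, whose sets $U$ cover the space. Take a countable $J\supseteq\mathrm{dom}\,p$ such that, whenever $\mathrm{dom}\,q\subseteq J$, all conditions $r$ chosen for $q$ have domain in $J$. Let $\mathcal V$ be the countable family of sets chosen for these $q$. Given a point $x$ and $q'\le p$, some pair $(r,U)$ chosen for $q'{\restriction}J$ has $x\in U$, and $r$ is compatible with $q'$. So $p$ forces that $\mathcal V\cap\dot{\mathcal U}$ is a cover.

Now build the space $Y$ of Lemma 4.2 in $L$, and add $\aleph_{\omega+1}$ Cohen reals. All finite powers of $\mathbb F_2\times Y\times\omega$ remain Lindelöf. Properties (1) and (2) of Lemma 4.1 persist, and hence so do (1) and (2) of Lemma 4.2.

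In the extension $|\Theta|\le\mathfrak c$, so an independent family on the discrete space $Z=\omega$ supplies clopen $\omega$-tags. Lemmas 2.3 and 2.2(3) give a Lindelöf Cantor subgroup with $\mathrm{pd}=\omega$ and $d=\aleph_\omega$. ∎

## 5. A model with no regular Lindelöf example

A forcing is *$\nu$-closed* if descending sequences of length less than $\nu$ have lower bounds. Our ground model is the standard iterated Lévy collapse, as in Magidor [11]. The next lemma is well known. We include the argument in the form we need; see [2] for the lifting technique.

**Lemma 5.1.** If infinitely many supercompact cardinals are consistent, there is a model $V$ of GCH with the following property. For every $n\ge2$ and every cardinal $\theta$, some $\omega_{n-1}$-closed forcing $\mathbb Q$ adds an elementary embedding $j:V\to M$, with $M$ transitive, such that:

* $\mathrm{crit}(j)=\omega_n$, $j(\omega_n)>\theta$ and $j[\theta]\in M$;
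* $M$ is closed under countable sequences in the extension.

*Proof.* Start with GCH and supercompact cardinals $\delta_2<\delta_3<\cdots$, and put $\delta_1=\omega_1$. Force with the full support iteration of the collapses $\mathrm{Col}(\delta_{n-1},{<}\delta_n)$, $n\ge2$. In the resulting model $V$, GCH holds and $\delta_n=\omega_n$.

Fix $n$ and write $\nu=\delta_{n-1}$ and $\delta=\delta_n$. We may assume that $\theta$ is regular and larger than the size of the iteration. Write $V=V_1[g_0][g_1]$. Here $V_1$ is the extension by the earlier collapses, $g_0$ is generic for $\mathrm{Col}(\nu,{<}\delta)$, and $g_1$ is generic for the $\delta$-directed closed tail $\mathbb T$. The cardinal $\delta$ is still supercompact in $V_1$. Let $j:V_1\to M_1$ witness its $\theta$-supercompactness.

We have $j(\mathrm{Col}(\nu,{<}\delta))=\mathrm{Col}(\nu,{<}\delta)\times\mathbb C$, where $\mathbb C=\mathrm{Col}(\nu,[\delta,j(\delta)))$. The models $M_1[g_0]$ and $V_1[g_0]$ have the same subsets of $\theta$. By the absorption theorem [2, §14], $\mathbb T\times\mathrm{Col}(\nu,\theta)$ is forcing equivalent to $\mathrm{Col}(\nu,\theta)$ in these models. The latter is a factor of $\mathbb C$.

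Hence a $\mathbb C$-generic extension of $V$ has the form $V_1[g_0][h]$, where $h$ is $\mathbb C$-generic over $V_1[g_0]$ and $g_1\in M_2:=M_1[g_0][h]$. Lift $j$ to $j:V_1[g_0]\to M_2$.

The directed set $j[g_1]$ belongs to $M_2$ and has size less than $j(\delta)$ there. So it has a lower bound in $j(\mathbb T)$. Force below this bound to obtain $g^*$, and lift again to $j:V\to M=M_2[g^*]$.

Every sequence of ordinals of length less than $\nu$ in $V_1[g_0][h]$ lies in $V_1$, and hence in $M_1$. So $M_2$ is closed under sequences of length less than $\nu$, and $j(\mathbb T)$ is $\nu$-closed in $V_1[g_0][h]$. Thus our two-step forcing over $V$ is $\nu$-closed. The same reasoning gives the closure of $M$. ∎

Fix this $V$. Let $\Lambda=\aleph_{\omega+1}$, and let $\mathbb P$ be the forcing of countable partial functions $\Lambda\times\omega_1\to\omega$. It is countably closed and $\omega_2$-cc. Let $\Gamma$ be $\mathbb P$-generic and put $W=V[\Gamma]$. Then $W$ has the same cardinals as $V$ and satisfies $(*)$.

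The next proof uses Tall's covering trees [13].

**Lemma 5.2.** In $W$, a Lindelöf space $X$ of size at most $\aleph_\omega$ remains Lindelöf after any countably closed forcing.

*Proof.* We may assume $\emptyset\ne X\subseteq\aleph_\omega$ as a set. Suppose a condition $r$ of the countably closed forcing forces that $\dot{\mathcal U}$ is a cover of $X$ by open sets from $W$.

In $W$, recursively choose conditions $r_s\le r$ for $s\in\omega^{<\omega_1}$, decreasing along extensions of $s$. At the same time choose open sets $O_{s^\frown m}$ such that
$$X=\bigcup_{m<\omega}O_{s^\frown m}\qquad\text{and}\qquad r_{s^\frown m}\Vdash O_{s^\frown m}\in\dot{\mathcal U}.$$
Successor steps use the Lindelöf property, and limit steps use countable closure.

By CH, the relation $\{(x,s,m):x\in O_{s^\frown m}\}$ is a subset of a set in $V$ of size $\aleph_\omega$. By the chain condition, it belongs to $V[\Gamma{\restriction}(\eta\times\omega_1)]$ for some $\eta<\Lambda$. The $\eta$-th column $b:\omega_1\to\omega$ of $\Gamma$ is generic over this model for $\omega^{<\omega_1}$.

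For each $x\in X$, the set $\{s^\frown m:x\in O_{s^\frown m}\}$ is dense and belongs to that model. Hence the sets $O_{b\restriction(\xi+1)}$, $\xi<\omega_1$, cover $X$. Since $X$ is Lindelöf in $W$, those with $\xi<\gamma$ cover $X$ for some $\gamma<\omega_1$. Then $r_{b\restriction\gamma}\le r$ forces that $\dot{\mathcal U}$ has a countable subcover. ∎

The main step is the following Helly-type theorem.

**Theorem 5.3.** In $W$, let $X$ be a Lindelöf space of size at most $\aleph_\omega$, let $\omega\le\kappa<\aleph_\omega$, and let $\mathcal F$ be a family of closed subsets of $X$. If every subfamily of $\mathcal F$ of size at most $\kappa^+$ is pinned by at most $\kappa$ points, then so is $\mathcal F$.

*Proof.* Again assume $X\subseteq\aleph_\omega$. Apply Lemma 5.1 in $V$ with $\omega_n=\kappa^{++}$ and $\theta\ge|\mathcal F|$. This gives a $\kappa^+$-closed forcing $\mathbb Q$. Let $H$ be $\mathbb Q$-generic over $W$, and let $j:V\to M$ be the embedding in $V[H]$.

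*Step 1: lifting $j$ to $W$.* In $V[H]$, the forcing $j(\mathbb P)$ consists of all countable partial functions $j(\Lambda)\times\omega_1\to\omega$. The map $j$ identifies $\mathbb P$ with the part supported on $j[\Lambda]\times\omega_1$. So $j(\mathbb P)\cong\mathbb P\times\mathbb P'$, where $\mathbb P'$ uses the remaining coordinates.

Let $\Gamma'$ be $\mathbb P'$-generic over $V[H][\Gamma]$, and put $W'=V[H][\Gamma][\Gamma']$. The filter $\Gamma^*$ corresponding to $\Gamma\times\Gamma'$ is $j(\mathbb P)$-generic and contains $j[\Gamma]$. So in $W'$ the embedding lifts to $j:W\to M^*=M[\Gamma^*]$.

We need two properties of $W'$.

(i) *$W'$ is a countably closed forcing extension of $W$.* Indeed, $\mathbb P$ adds no countable sequences over $V$ or over $V[H]$. So $\mathbb Q$ is countably closed in $W$, and $\mathbb P'$ is countably closed in $W[H]$.

(ii) *The range of every $\kappa$-sequence of ordinals in $W'$ is contained in a set that belongs to $V$ and has size at most $\kappa$ there.* For $\kappa=\omega$ this follows from countable closure. For $\kappa\ge\omega_1$, the forcing $j(\mathbb P)$ is $\omega_2$-cc in $V[H]$, by CH. So there is such a covering set in $V[H]$. It belongs to $V$, because $\mathbb Q$ adds no $\kappa$-sequences.

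*Step 2: pulling points back.* We claim that for every $z\in j(X)$ there is $y\in X$ such that $z\in j(O)$ for every open neighbourhood $O\in W$ of $y$.

Otherwise, the open sets $O\in W$ with $z\notin j(O)$ cover $X$. By (i) and Lemma 5.2 there is a countable subcover $(O_m)_{m<\omega}$, and this sequence lies in $W$. By elementarity $j(X)=\bigcup_mj(O_m)$. This contradicts $z\in j(X)$.

For such $z$ and $y$, and every closed set $C\in W$, taking $O=X\setminus C$ shows that
$$z\in j(C)\ \Longrightarrow\ y\in C. \tag{1}$$

*Step 3: pinning $\mathcal F$.* Since $j[\theta]\in M$, the family $j[\mathcal F]\subseteq j(\mathcal F)$ belongs to $M^*$ and has size less than $j(\kappa^{++})$ there. Also $j(\kappa)=\kappa$. By elementarity, some sequence $(z_\xi)_{\xi<\kappa}$ in $j(X)$ pins $j[\mathcal F]$.

In $W'$, choose $y_\xi\in X$ for $z_\xi$ as in Step 2. By (1), the points $y_\xi$ pin $\mathcal F$. By (ii), they lie in a set $A\in V$ of size at most $\kappa$. Then $A\cap X$ belongs to $W$ and pins $\mathcal F$. ∎

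**Proof of Theorem B(3).** Work in $W$. If $\kappa$ witnesses $\rho\in\mathbf R$, then $\kappa<\rho<\rho^\kappa=2^\kappa$. By $(*)$, this forces $\rho\le\aleph_\omega$.

Suppose there is a regular Lindelöf pd-example, and take $F$ and $\kappa$ from Lemma 2.1. Then $F$ is Lindelöf, $\kappa<|F|\le\aleph_\omega$, and $F$ has $P(\kappa^+,\kappa)$. By Theorem 5.3, some set of size at most $\kappa$ meets the closure of every nonempty open subset of $F$. By regularity this set is dense in $F$. This contradicts $d(F)>\kappa$. ∎

## 6. The sizes of neat examples

**Proof of Theorem C.** The implication (c)⇒(b) is trivial.

*(b)⇒(a).* Let $\kappa<\rho$ be the pinning down number of the example. By (F2), $\mathrm{cf}[\rho]^\kappa>\rho$. So we are done if $\rho\le2^\kappa$. Otherwise put $\lambda=2^\kappa<\rho$. By (F3), $\rho\le2^\lambda$. Moreover,
$$\rho<\rho^\kappa\le\mathrm{cf}[\rho]^\lambda\cdot\lambda^\kappa=\mathrm{cf}[\rho]^\lambda\cdot\lambda.$$
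So $\lambda$ witnesses $\rho\in\mathbf R$.

*(a)⇒(c).* Let $\kappa$ witness $\rho\in\mathbf R$. Put $Y=\rho$ and $\Theta=[\rho]^{\le\kappa}$, and let $U_A=\rho\setminus A$ for $A\in\Theta$. Given at most $\rho$ members of $\Theta$, some $B\in[\rho]^\kappa$ is contained in none of them. This $B$ pins the corresponding sets $U_A$. No set of size at most $\kappa$ pins all the sets $U_A$.

Since $|\Theta|=2^\kappa$, there is an independent family $(T_A)_{A\in\Theta}$ on $\kappa$, and we may assume that all its members contain $0$. Lemma 2.3 gives a neat Cantor subgroup $G$ with $P(\rho,\kappa)$ and $\mathrm{pd}(G)\le\kappa<d(G)$. The coordinates $A=\{\xi\}$ show that the points $e(\xi,0)$, $\xi<\rho$, are distinct. So $|G|=\rho$.

*Countable compactness.* Suppose also that $\rho^\omega=\rho$. Let $\widehat G$ be the union of the closures in $\{0,1\}^\Theta$ of the countable subsets of $G$. This is a subgroup, and it contains the closure of each of its countable subsets.

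Build a continuous increasing chain $(G_\xi)_{\xi\le\omega_1}$ of subgroups of $\widehat G$ of size $\rho$. Start with $G_0=G$, and let $G_{\xi+1}$ contain an accumulation point of every countably infinite subset of $G_\xi$. Then $G'=G_{\omega_1}$ is countably compact. Like every infinite precompact group, it is neat.

Since $G$ is dense in $G'$, the group $G'$ has $P(\rho,\kappa)$, so $\mathrm{pd}(G')\le\kappa$. Any $\kappa$ points of $G'$ lie in the closure of $\kappa$ points of $G$. Hence $d(G')>\kappa$.

*Connectedness.* If $\mathfrak c\le\rho\in\mathbf R$, the construction for (a)⇒(c) with $\mathbb F=\mathbb R$ gives a locally convex pd-example. Conversely, every nonempty open subset of a connected Tychonoff pd-example has size at least $\mathfrak c$. By (F1) and (b)⇒(a), $\mathbf R$ then has a member that is at least $\mathfrak c$. ∎

The following two remarks assume the consistency of large cardinals.

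**Remark 6.1.** SSH cannot be omitted from the characterization in [7, Theorem 1.3]. Start with a strong limit cardinal $\mu$ of cofinality $\omega_1$, with $2^\mu=\mu^{++}$ and GCH above $\mu$, as obtained by Magidor forcing [10]. Then $\mathrm{cf}[\mu^+]^{\omega_1}=\mu^{++}$, and ccc forcing preserves this equality.

After adding $\mu^+$ Cohen reals, we have $\mathfrak c=\mu^+\in\mathbf R$, so a locally convex pd-example exists. But GCH holds from $\mathfrak c$ on, so $\mathbf S$ has no member that is at least $\mathfrak c$.

**Remark 6.2.** Without the Hausdorff assumption, Problem 3.7 has a negative answer. Suppose GCH holds except that $2^{\aleph_\omega}=\aleph_{\omega+2}$ (see [9]). Then $\mathbf R=\emptyset$, so there is no Hausdorff pd-example. However, $\mathrm{cf}[\aleph_{\omega+1}]^\omega>\aleph_{\omega+1}$. So the co-countable topology on $\aleph_{\omega+1}$ is a neat $T_1$ pd-example of regular size.

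## 7. Positive results in ZFC

The two arguments below use classical techniques for calibers and free sequences. For related results on monotonically normal spaces see Gartside [3]. Both arguments rest on one observation: under $P(\kappa^+,\kappa)$, every $\kappa^+$-sequence of nonempty open sets has $\kappa^+$ terms with a common point.

**Proposition 7.1.** A monotonically normal space with $P(\kappa^+,\kappa)$ has density at most $\kappa$.

*Proof.* Monotone normality provides open sets $H(x,U)$, for $U$ open and $x\in U$, with $x\in H(x,U)\subseteq U$ and the following property: if $H(x,U)\cap H(y,V)\ne\emptyset$, then $x\in V$ or $y\in U$.

Suppose the density exceeds $\kappa$. By regularity, choose points $x_\alpha$ and open sets $V_\alpha\ni x_\alpha$, for $\alpha<\kappa^+$, such that $x_\gamma\notin\overline{V_\alpha}$ whenever $\gamma<\alpha$. There is $S\in[\kappa^+]^{\kappa^+}$ such that the sets $H(x_\alpha,V_\alpha)$, $\alpha\in S$, have a common point. Hence $x_\beta\in V_\alpha$ whenever $\alpha\le\beta$ are in $S$.

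Let $\alpha'$ denote the successor of $\alpha$ in $S$. The open set $O_\alpha=V_\alpha\setminus\overline{V_{\alpha'}}$ contains $x_\alpha$ and no other $x_\beta$ with $\beta\in S$. So the sets $H(x_\alpha,O_\alpha)$, $\alpha\in S$, are pairwise disjoint. This contradicts $P(\kappa^+,\kappa)$. ∎

**Proposition 7.2.** Let $X=\bigcup_{n<\omega}K_n$ be regular, where each $K_n$ is compact and is either scattered or of tightness at most $\kappa$. If $X$ has $P(\kappa^+,\kappa)$, then $d(X)\le\kappa$.

*Proof.* For each nonempty closed $C\subseteq K_n$, define a nonempty finite set $t_n(C)\subseteq C$ as follows. If $K_n$ is scattered, take the points of $C$ whose Cantor–Bendixson rank in $K_n$ is largest. This set is nonempty and finite by compactness. Otherwise take any one point of $C$.

Suppose $d(X)>\kappa$. Recursively choose nonempty open sets $V_\alpha$, $\alpha<\kappa^+$, with $\overline{V_\alpha}\cap\overline{D_\alpha}=\emptyset$. Here $D_\alpha$ is the union of the sets $t_n(C)$ over all nonempty sets of the form
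$$C=K_n\cap\bigcap_{\beta\in s}\overline{V_\beta},\qquad n<\omega,\quad s\in[\alpha]^{<\omega}.$$
This is possible because $|D_\alpha|\le\kappa$. There are $n$ and $S\in[\kappa^+]^{\kappa^+}$ such that $K_n\cap\bigcap_{\alpha\in S}V_\alpha\ne\emptyset$.

Suppose $K_n$ is scattered, and take $\alpha_0<\alpha_1<\cdots$ in $S$. The largest ranks attained on the nonempty sets $K_n\cap\bigcap_{l\le m}\overline{V_{\alpha_l}}$ strictly decrease with $m$. This is impossible.

So $K_n$ has tightness at most $\kappa$. By compactness and the definition of the sets $D_\beta$, for each $\gamma\in S$ we can choose
$$x_\gamma\in K_n\cap\bigcap_{\alpha\in S,\ \alpha\le\gamma}\overline{V_\alpha}\ \cap\bigcap_{\beta\in S,\ \beta>\gamma}\overline{D_\beta}.$$
For $\alpha\in S$, the points $x_\gamma$ with $\gamma<\alpha$ lie in $\overline{D_\alpha}$, and the remaining ones lie in $\overline{V_\alpha}$. So they form a free sequence of length $\kappa^+$. A compact space of tightness at most $\kappa$ has no such sequence. ∎

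The countably tight case with $\kappa=\omega$ confirms a conjecture stated in [6, §2].

**Proof of Theorem D.** Suppose $X$ is a pd-example, and take $F$ and $\kappa$ from Lemma 2.1. If $X$ is monotonically normal, so is $F$, and Proposition 7.1 contradicts $d(F)>\kappa$.

If $X$ is σ-compact and countably tight, so is $F$, and Proposition 7.2 gives the same contradiction.

Finally, suppose $X$ is σ-compact and $\mathrm{pd}(X)=\omega$. Then $\kappa=\omega$ and $|F|<\mathfrak c$. Compact Hausdorff spaces of size less than $\mathfrak c$ are scattered, so Proposition 7.2 applies again. ∎

Under $(*)$, the cardinal $\kappa$ in Lemma 4.3 is $\omega_1$. So in that case the σ-compact examples of Theorem B(1) have the least possible pinning down number, $\omega_1$, and the least possible size, $\aleph_\omega$.

## References

1. T. Banakh, A. Ravsky, *Verbal covering properties of topological spaces*, Topology Appl. 201 (2016).
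2. J. Cummings, *Iterated forcing and elementary embeddings*, in: Handbook of Set Theory, Springer, 2010.
3. P. M. Gartside, *Cardinal invariants of monotonically normal spaces*, Topology Appl. 77 (1997).
4. T. Jech, *Set Theory*, third edition, Springer, 2003.
5. I. Juhász, L. Soukup, Z. Szentmiklóssy, *Pinning down versus density*, Israel J. Math. 215 (2016); arXiv:1506.00206.
6. I. Juhász, L. Soukup, Z. Szentmiklóssy, *Dominating and pinning down pairs for topological spaces*, Topology Proc.; arXiv:2011.10261.
7. I. Juhász, J. van Mill, L. Soukup, Z. Szentmiklóssy, *Connected and/or topological group pd-examples*, Topology Appl. 283 (2020), 107347; arXiv:1705.02622.
8. C. Lambie-Hanson, P. Lücke, *Squares, ascent paths, and chain conditions*, J. Symbolic Logic 83 (2018); arXiv:1709.04537.
9. M. Magidor, *On the singular cardinals problem II*, Ann. of Math. 106 (1977).
10. M. Magidor, *Changing cofinality of cardinals*, Fund. Math. 99 (1978).
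11. M. Magidor, *Reflecting stationary sets*, J. Symbolic Logic 47 (1982).
12. E. Schimmerling, *Coherent sequences and threads*, Adv. Math. 216 (2007).
13. F. D. Tall, *On the cardinality of Lindelöf spaces with points $G_\delta$*, Topology Appl. 63 (1995).
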